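\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\A}{\mathcal A}
\newcommand{\rate}{\mathit{rate}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lasso}[2]{\langle #1,#2\rangle}
\newcommand{\PSPACE}{\textup{\textsc{Pspace}}}
\newcommand{\EXPSPACE}{\textup{\textsc{Expspace}}}
\newcommand{\TWOEXP}{\textup{\textsc{2Exptime}}}

\begin{document}

\title{The Exact Complexity of Synthesizing Lasso-precise and Approximate Implementations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Complexity of Lasso-precise Synthesis}
\institute{}
\maketitle

\begin{abstract}
An implementation is $k$-lasso-precise if it is correct on all input lassos of length $k$, and it is an $\epsilon$-$k$-approximation if it is correct on all but a fraction $\epsilon$ of them. We determine the complexity of both synthesis problems. For every rational $\epsilon\in[0,1)$, the existence of such an implementation is \PSPACE-complete when $k$ is written in unary and \EXPSPACE-complete when $k$ is written in binary. This holds for LTL as well as for deterministic, nondeterministic and alternating parity automata. For deterministic automata with input propositions $I$, we construct an implementation with the least possible error in time $2^{k|I|}$ times a polynomial, and this exponent is optimal under the strong exponential time hypothesis. We also decide whether a specification is realizable for all $k$, and compute the limit of the least error as $k$ grows.
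\end{abstract}

\section{Introduction}

Reactive synthesis turns a temporal specification into a system that meets it on every sequence of inputs. Many natural specifications cannot be met in this sense, because they ask the system to anticipate an environment that remains free to change its behaviour forever. Dimitrova, Finkbeiner and Torfah~\cite{DFT} proposed to limit this freedom by admitting only input sequences $uv^\omega$ with $|uv|=k$. They call an implementation \emph{$k$-lasso-precise} if it is correct on all these sequences, and an \emph{$\epsilon$-$k$-approximation} if it is correct on a fraction of at least $1-\epsilon$ of them.

Consider, for instance, a bus scheduler that has to reserve each time slot ($g$) before it learns whether its client uses the slot ($r$). We would like the reservations to become accurate eventually, which is expressed in Linear Temporal Logic (LTL) by
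\[
\Diamond\Box\,(g\leftrightarrow r).
\]
A client that always does the opposite of what the scheduler expects makes this formula unrealizable. If the requests form a lasso of length $k$, however, the first $2k$ of them determine all the others, and the scheduler need not make another mistake. For a general specification, the difficulty is to get through this learning period without losing the ability to satisfy the specification afterwards.

The synthesis theorem of~\cite[Theorem~5]{DFT} states that, for a deterministic parity automaton $\mathcal P$, a lasso-precise implementation can be found in time polynomial in $|\mathcal P|$ and exponential in $k$. The construction yields a parity game on the product of $\mathcal P$ with an automaton of size $(2^{|I|}+1)^k(k+1)^k$, where $I$ is the set of input propositions. For LTL, determinization makes this doubly exponential in the formula. An exponential bound is also stated for the approximate problem~\cite[Theorem~7]{DFT}. The automaton in that proof has size $(2^k)^{m+1}|\mathcal P|$, where $m$ is the number of lassos to be satisfied, so it is doubly exponential in $k$. No hardness result is given for either problem.

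In this paper we settle the complexity of both problems. Our main result, Theorem~\ref{thm:main}, gives the first two columns of Table~\ref{tab:results}. In particular, LTL synthesis for lassos of polynomial length needs only polynomial space, whereas classical LTL synthesis is \TWOEXP-complete~\cite{PR,Rosner}. The algorithm uses neither determinization nor two-player parity games. The most delicate lower bound is \EXPSPACE-hardness for deterministic automata. A small automaton cannot compare distant parts of an exponentially long computation. We enforce these comparisons through the system's uncertainty about where the loop of the lasso begins.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
Specification & $k$ in unary & $k$ in binary & all $k$, $\epsilon=0$\\
\midrule
deterministic parity & \PSPACE & \EXPSPACE & \PSPACE\\
LTL & \PSPACE & \EXPSPACE & \TWOEXP\\
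\bottomrule
\end{tabular}
\medskip
\caption{Each problem is complete for the class shown. The first two columns hold for every fixed rational error rate $\epsilon\in[0,1)$.}\label{tab:results}
\end{table}

We complement the classification in three ways. First, the running time for deterministic automata and the size of the implementations are $2^{k|I|}$ up to polynomial factors. This exponent is optimal, unconditionally for the size and under the strong exponential time hypothesis for the time. Second, we locate the least $k$ at which a specification becomes unrealizable, which gives the last column of the table. Third, we show that tolerating errors does not make the worst case easier: it is \PSPACE-hard to tell whether almost all or almost none of the lassos can be satisfied. For a fixed specification, on the other hand, the best achievable fraction converges to a computable rational number.

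Section~2 reviews related work and Section~3 fixes notation. Section~\ref{sec:precise} states the main theorem and proves its upper bounds and its lower bounds for $\epsilon=0$. Section~\ref{sec:all} treats realizability for all lasso bounds. Section~\ref{sec:approx} deals with positive error rates and completes the proof of the main theorem. We close with open questions in Section~7.

\section{Related Work}

The problems we study are due to~\cite{DFT}. The same authors investigate the size of automata that agree with a given language on all short lassos in~\cite{DFTaut}.

Kupferman, Lustig, Vardi and Yannakakis~\cite{KLVY} introduced synthesis against environments that are transducers with $k$ states, and gave an algorithm that is doubly exponential in $k$. Raju, Ehlers and Topcu~\cite{RET} proved this problem \PSPACE-hard. Their reduction forces the environment to repeat a truth assignment and checks one clause per repetition, and we adapt this idea in Theorem~\ref{thm:unary}. They also consider systems that learn the environment while remaining able to satisfy the specification, a theme that returns in Section~\ref{sec:all}. A transducer, unlike a lasso, reacts to the outputs. The comparison of the two models in~\cite[Proposition~1]{DFT} uses a lasso bound that depends on the size of the implementation, and so it does not transfer complexity bounds.

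Finkbeiner and Torfah~\cite{FT} showed that the fraction of lassos of length $k$ that satisfy an $\omega$-regular property converges. Theorem~\ref{thm:limit} extends this to the case where a system chooses outputs so as to maximize the fraction, and it builds on their analysis of terminal components. Our inapproximability result uses Shen's version~\cite{Shen} of Shamir's interactive proof for \PSPACE~\cite{Shamir}. What we add is a way to run the verifier on an automaton of polynomial size. Checking a long counter by pointing at a local error goes back to Meyer and Stockmeyer~\cite{MS}.

\section{Preliminaries}

\paragraph{Words and Lassos.}
Let $I\neq\emptyset$ and $O$ be disjoint finite sets of input and output propositions. We put $X=2^I$, $Y=2^O$ and $\Sigma=2^{I\cup O}$, and write $\cdot|_I$ for the projection of words and languages to $X$. Positions start at $0$, and $x[i..j)$ and $x[i..]$ denote factors and suffixes. For $k\ge1$ let
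\[
L_k=\{uv^\omega\mid u\in X^*,\ v\in X^+,\ |uv|=k\}.
\]
Equivalently, $L_k$ consists of the words $\lasso wj=w\,(w[j..k))^\omega$ with $w\in X^k$ and $0\le j<k$. Thus $|L_k|\le k|X|^k$. Unrolling the loop shows that $L_k\subseteq L_{k+1}$ and that $L_k$ is closed under suffixes. A nonempty finite word is \emph{primitive} if it is not a power of a shorter word.

\paragraph{Implementations.}
A \emph{strategy} is a function $f\colon X^*\to Y$. Its \emph{trace} $f(x)$ on $x\in X^\omega$ has the letter $f(x[0..t))\cup x_t$ at position $t$. So, as in~\cite{DFT}, each output is chosen before the input at the same position is seen. An \emph{implementation} is a finite Moore machine that computes a strategy, and its size is its number of states.

\paragraph{Specifications.}
A specification $\varphi\subseteq\Sigma^\omega$ is given by an LTL formula or by a parity automaton with an explicit transition table. A deterministic \emph{safety} automaton accepts if it avoids a sink $\bot$, and a deterministic \emph{reachability} automaton accepts if it reaches a sink $\top$. Both are special B\"uchi automata.

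We use the standard translations to nondeterministic B\"uchi automata. They produce $O(n^2)$ states for a nondeterministic parity automaton with $n$ states, $2^{O(n)}$ states for an LTL formula of length $n$~\cite{VW}, and $2^{\poly(n)}$ states for an alternating parity automaton of size $n$~\cite{DK}. In each case the result can be explored in space $\poly(n)$. We also use that in a graph with a parity condition one can select, in polynomial time, one outgoing edge per vertex so that the selected path is accepting from every vertex that has an accepting path.

\paragraph{Residuals.}
The \emph{residual} of $\varphi$ after $h\in\Sigma^*$ is $h^{-1}\varphi=\{\sigma\mid h\sigma\in\varphi\}$. For a residual $R$, the language $R|_I$ contains the future inputs on which a system that knows them in advance can still succeed. A deterministic automaton with $n$ states has at most $n$ residuals, and a nondeterministic one has at most $2^n$.

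\section{Synthesis of Lasso-precise Implementations}\label{sec:precise}

We begin with the problem and the main theorem. We then give an algorithm that covers all error rates, followed by matching lower bounds for the lasso-precise case.

\subsection{Lasso-precise and approximate implementations}

\begin{definition}[Rates]
The $k$-rate of a strategy $f$ for $\varphi$ is $|\{x\in L_k\mid f(x)\in\varphi\}|/|L_k|$, and $\rate_k(\varphi)$ is the largest $k$-rate of any strategy. An implementation is an $\epsilon$-$k$-approximation of $\varphi$ if its $k$-rate is at least $1-\epsilon$, and $k$-lasso-precise if its $k$-rate is $1$. If a $k$-lasso-precise implementation exists, $\varphi$ is $k$-realizable.
\end{definition}

\noindent{\bf Problem definition.} Given $\varphi$ and $k$, decide whether $\varphi$ has an $\epsilon$-$k$-approximation. Lasso-precise synthesis is the case $\epsilon=0$.

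\begin{theorem}[Main theorem]\label{thm:main}
Fix a rational $\epsilon\in[0,1)$, and let specifications be given as LTL formulas or as deterministic, nondeterministic or alternating parity automata. In each of the four cases, the existence of an $\epsilon$-$k$-approximation is \PSPACE-complete for $k$ in unary and \EXPSPACE-complete for $k$ in binary. The upper bounds also hold when $\epsilon$ is part of the input.
\end{theorem}

The upper bounds follow from Theorem~\ref{thm:synth}. The lower bounds are Theorems~\ref{thm:unary} and~\ref{thm:binary} for $\epsilon=0$, and Theorems~\ref{thm:gap} and~\ref{thm:eps} for $\epsilon>0$. All four are proved for deterministic B\"uchi automata, and the next lemma carries them over to LTL.

\begin{lemma}
From a deterministic B\"uchi automaton $\A$ one can compute in polynomial time an LTL formula $\varphi$ with $\rate_k(\varphi)=\rate_k(\A)$ for all $k$.
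\end{lemma}
\begin{proof}
Add output propositions that encode a state of $\A$, and let $\varphi$ say that they spell an accepting run of $\A$. The state at position $t$ depends only on earlier letters, so every strategy for $\A$ can supply it. Conversely, the new outputs can be dropped from any strategy for $\varphi$.\qed
\end{proof}

\subsection{Synthesis with a finite horizon}

The algorithm rests on the fact that a lasso is identified after $2k$ steps.

\begin{lemma}\label{lem:fw}
Two words of $L_k$ that agree on their first $2k$ letters are equal.
\end{lemma}
\begin{proof}
Let the words be $\lasso wj$ and $\lasso w{j'}$ with $j\le j'$. Their suffixes from position $j'$ have periods $p=k-j$ and $p'=k-j'$, and agree on $2k-j'\ge p+p'$ letters. By the theorem of Fine and Wilf~\cite{FW}, infinite words with periods $p$ and $p'$ that agree on their first $p+p'$ letters are equal.\qed
\end{proof}

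\begin{theorem}[Synthesis]\label{thm:synth}
For every specification $\varphi$ and bound $k$, some implementation attains $\rate_k(\varphi)$. Moreover:
\begin{enumerate}
\item $\rate_k(\varphi)$ can be computed in space $\poly(|\varphi|,k)$ for each formalism of Theorem~\ref{thm:main}.
\item If $\varphi$ has a nondeterministic parity automaton with $n$ states, then there is an optimal implementation of size $O((k^2+n)|X|^k)$.
\item An optimal implementation can be constructed in time $|X|^k\poly(k,|\mathcal P|)$ from a deterministic parity automaton $\mathcal P$, and in time $2^{O(|\varphi|+k|I\cup O|)}$ from an LTL formula.
\end{enumerate}
\end{theorem}

\paragraph{Idea \& Construction.}
Only the first $2k$ steps form a game. After them the system knows the input and merely has to find matching outputs. Let $U$ be the set of prefixes of length at most $2k$ of words in $L_k$. Then $|U|=O(k^2|X|^k)$. We define an integer $V(h)$ for each $h\in\Sigma^*$ with $h|_I\in U$. If $|h|=2k$, let $x$ be the unique word of $L_k$ that extends $h|_I$. Put $V(h)=1$ if $x[2k..]\in(h^{-1}\varphi)|_I$, and $V(h)=0$ otherwise. If $|h|<2k$, put
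\begin{equation}\label{eq:rec}
V(h)=\max_{y\in Y}\ \sum_{a\in X:\ h|_I\,a\in U}V\bigl(h\,(y\cup a)\bigr).
\end{equation}

\begin{proof}
Among the strategies that produce $h$, consider the largest number of words of $L_k$ extending $h|_I$ on which $\varphi$ holds. We claim that this number is $V(h)$. For $|h|=2k$ this follows from Lemma~\ref{lem:fw}. For shorter $h$ it follows by induction, since a strategy picks one output $y$ and then continues independently for the different letters $a$. So the value of $V$ at the empty word is $\rate_k(\varphi)\cdot|L_k|$.

(1) Evaluate~\eqref{eq:rec} depth first. The depth is $2k$, the numbers have $O(k|I|)$ bits, and membership in $U$ is tested by trying all loop positions. At a leaf, take a deterministic automaton with $O(k)$ states for the words that begin with $h$ and have input $x$. We have $V(h)=1$ if and only if its product with the B\"uchi automaton for $\varphi$ is nonempty. This is tested on the fly in polynomial space.

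(2) Let $Q$ and $\delta$ be the states and transitions of the automaton, and let $\Pi=\{v^\omega\mid 1\le|v|\le k\}$. This set is closed under suffixes and has at most $2|X|^k$ elements. Form a graph on $Q\times\Pi$, coloured as $Q$, with an edge labelled $y$ from $(q,\pi)$ to $(q',\pi[1..])$ whenever $q'\in\delta(q,y\cup\pi_0)$. Select edges as described in Section~3. For a leaf $h$ with input word $x$, we have $V(h)=1$ exactly if some state $q$ reachable on $h$ gives a vertex $(q,x[2k..])$ with an accepting path.

During the first $2k$ steps the implementation stores the input prefix, which determines $h$, and emits a maximizer of~\eqref{eq:rec}. On reaching a leaf of value $1$ it moves to such a vertex, and from then on it emits the labels of the selected edges. All other transitions are arbitrary. This uses at most $|U|+2n|X|^k$ states.

(3) For a deterministic automaton, $V(h)$ depends only on $h|_I$ and on the state reached on $h$. So it suffices to solve the graph of (2) and fill in a table with $|U|\cdot|Q|$ entries. For LTL we solve the graph of (2) for a B\"uchi automaton with $2^{O(|\varphi|)}$ states and enumerate the $O(|\Sigma|^{2k})$ words $h$.\qed
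\end{proof}

From now on we may therefore argue with arbitrary strategies in place of implementations. The size bound is tight up to a constant factor when $n\ge k^2$, and up to a factor $O(k^2)$ in general.

\begin{proposition}
For all $I$ and $n\ge1$ there is a deterministic parity automaton with $2n+1$ states that is $k$-realizable for every $k$, but only by implementations of size at least $n|X|^k$.
\end{proposition}
\begin{proof}
An output consists of a prediction in $X$ and a tick bit. We require ticks exactly at the multiples of $n$, and that the prediction equals the input at all but finitely many positions. The automaton stores the position modulo $n$ and whether the last prediction was right, and has one rejecting sink. It is $k$-realizable by Lemma~\ref{lem:fw}.

For a $k$-lasso-precise implementation, choose $t_0$ such that all predictions from position $t_0$ on are right on every input $v^\omega$ with $v\in X^k$. Consider its state after $t$ letters of $v^\omega$, where $t_0\le t<t_0+n$. Feeding the implementation its own predictions from this state reproduces $v^\omega[t..]$ and the future ticks. The state thus determines $t$, and then $v$.\qed
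\end{proof}

\subsection{Lower bounds}

We first treat unary bounds. The strong exponential time hypothesis (SETH)~\cite{IP} implies that satisfiability of CNF formulas with $\ell$ variables cannot be decided in time $2^{(1-\eta)\ell}$ times a polynomial, for any $\eta>0$.

\begin{theorem}\label{thm:unary}
For $k$ in unary, $k$-realizability of deterministic safety automata $\A$ is \PSPACE-hard, even if $|I|=|O|=1$. Under SETH, there are no $I$ and $\eta>0$ for which it can be decided in time $|X|^{(1-\eta)k}\poly(k,|\A|)$.
\end{theorem}
\begin{proof}
Let $s=|I|$, let $O$ be a copy of $I$, and fix distinct letters $\mathbf0,\mathbf1\in X$ and an integer $b\ge1$. Take a quantified Boolean formula $\Phi$ with a CNF matrix whose variables form $rb$ consecutive groups of $s$, each group under one kind of quantifier. A \emph{frame} is a word
\[
w=\mathbf0^{b+1}\,\mathbf1\,D_1\,\mathbf1\cdots D_r\,\mathbf1,\qquad D_i\in X^b.
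\]
It has length $k=(r+1)(b+1)+1$, and the letters of $D_1\cdots D_r$ assign values to the groups.

The automaton enters an accepting sink unless three tests succeed: the first $k$ inputs form a frame $w$, each letter for a universal group equals the output at its position, and the next $b+1$ inputs are $\mathbf0$. The word $(w[j..k))^\omega$ begins with $\mathbf0^{b+1}$ only for $j=0$. So an input in $L_k$ that passes the tests is $w^\omega$. The automaton evaluates the $i$th clause on the positions $[ik,(i+1)k)$, and enters $\bot$ if all clauses are true. Its size is polynomial.

If $\Phi$ is false, the system chooses the universal groups so as to falsify the matrix, and is correct on all of $L_k$. If $\Phi$ is true, then against any strategy the existential groups can be chosen so that $w^\omega$ is rejected. Taking $s=b=1$ gives \PSPACE-hardness.

For a CNF formula with $\ell$ variables, make all groups existential and let $b=\lceil1/\eta\rceil$ and $r=\lceil\ell/(bs)\rceil$. Then $|X|^{(1-\eta)k}=O(2^{(1-\eta^2)\ell})$, which proves the second claim.\qed
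\end{proof}

For binary bounds the automaton can neither count to $k$ nor remember a position of the lasso. Nevertheless, the upper bound remains tight.

\begin{theorem}\label{thm:binary}
For $k$ in binary, $k$-realizability of deterministic reachability automata is \EXPSPACE-hard, even if $|I|=|O|=1$.
\end{theorem}

\paragraph{Idea \& Construction.}
The first $k$ inputs record a computation as a list of keys and values. The environment then loops back to a key of its choice, and the system has to predict the value that follows. It can always do so exactly if equal keys carry equal values. A second mechanism prevents the environment from shortening the list in order to keep its freedom for this test.

We reduce from the following \emph{queue game}. It has an alphabet $\Gamma$ with a blank, a finite set $C$ of control states containing $c_0$ and $c_{\rm acc}$, a function $\Delta\colon C\times\Gamma\times\Gamma\to C$, an owner $\exists$ or $\forall$ for each pair in $C\times\Gamma$, and numbers $N=2^e<M=2^d$ with $e,d\ge1$ in unary. The symbols $s_0,\dots,s_{N-1}$ are blank. In step $i=0,\dots,M-N-1$, the owner of $(c_i,s_i)$ chooses $s_{i+N}\in\Gamma$, and $c_{i+1}=\Delta(c_i,s_i,s_{i+N})$. Player $\exists$ wins if $c_{M-N}=c_{\rm acc}$.

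Finding the winner is \EXPSPACE-hard for a fixed $\Gamma$. Indeed, \EXPSPACE\ equals alternating exponential time~\cite{CKS}, and a sufficiently long queue serves as the circular tape of a one-tape alternating machine. The control writes the initial configuration and then copies what it reads with a delay of one step, so that it can update the head cell and its neighbours when the head passes. Transitions are selected by extra bits of the written symbol. A player who writes an illegal symbol sends the control to a sink in which that player loses. A machine step takes $O(N)$ steps of the game, so exponential $N$ and $M$ suffice.

We first allow arbitrary finite alphabets. A \emph{cell} is an input word $\#\,\kappa\,\gamma\,\beta$ of length $d+3$. The \emph{key} $\kappa\in\{0,1\}^d$ is a number modulo $M$, with the least significant bit first. The \emph{value} $\gamma$ lies in $\Gamma$. The bit $\beta$ is ignored, and will matter only in Section~\ref{sec:approx}. Cells are numbered from $0$; the even ones are \emph{reads} and the odd ones are \emph{writes}. An \emph{error} is an index $j$ with $\kappa_{j+2}\not\equiv\kappa_j+1\pmod M$. A \emph{block} is a sequence of $2M$ cells with
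\[
\kappa_{2i}=i,\qquad \kappa_{2i+1}=(i+N)\bmod M\qquad(0\le i<M).
\]
Let $k=2M(d+3)$ be the length of a block. Each output consists of a symbol of $\Gamma$ and two signals, one for an \emph{audit} and one for a \emph{quiz}. The automaton runs the first three of the following components in parallel until a quiz is started.
\begin{description}
\item[Shape.] Go to $\top$ if the input stops being a sequence of cells, or if $\kappa_0\ne0$ or $\kappa_1\ne N$.
\item[Simulation.] This component ends after the first write with key $N-1$. It stores a control state, initially $c_0$, and the value of the last read. The value of a read must equal the output symbol at its position. The value of a write with key below $N$ must be blank. Every other write updates the control by $\Delta$, and its value must equal the output symbol at its position if $\exists$ owns the stored pair. If the input breaks one of these rules, go to $\top$.
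\item[Audit.] When no audit is pending, the system may signal at a bit of a key $\kappa_j$. Compute that bit of $\kappa_j+1$, which only requires a running carry, and compare it with the same bit of $\kappa_{j+2}$. Go to $\top$ if they differ.
\item[Quiz.] If the simulation ends in $c_{\rm acc}$, the system may start a quiz at the very next position. Read the $d+2$ inputs beginning there. Go to $\top$ if the first is not $\#$ or if the last equals the output symbol at its position. Otherwise go to a rejecting sink.
\end{description}
The automaton has $\poly(d,|C|)$ states.

\begin{proof}
We start with an observation. Suppose that $x=uv^\omega$ with $|uv|\le k$ passes the shape test and has finitely many errors. By the positions of $\#$, we have $|v|=p(d+3)$ for an integer $p$. For large $j$ we get $\kappa_j=\kappa_{j+2p}\equiv\kappa_j+p$, so $M$ divides $p$. In particular $p$ is even, and $\kappa_j=\kappa_{j+p}\equiv\kappa_j+p/2$ shows that $2M$ divides $p$. Hence $|v|=k$ and $u$ is empty. A periodic word with finitely many errors has none, so $v$ is a block.

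Assume that $\exists$ wins the queue game. As long as the input is a prefix of a block, the system outputs $s_i$ at the read with key $i$ and follows the winning strategy at the writes of $\exists$. Let $x\in L_k$ be the input, and suppose that $\top$ has not been reached after $k$ steps.

If $x[0..k)$ is not a block, the system never starts a quiz. By the observation, $x$ fails the shape test or has infinitely many errors. In the latter case the system waits until it knows $x$ (Lemma~\ref{lem:fw}) and audits a wrong bit of a later error. In both cases $\top$ is reached.

If $x[0..k)$ is a block $B$, the simulation ends with $B$ in the state $c_{\rm acc}$. Each key $i$ occurs in one read and one write of $B$, and both have the value $s_i$. The system starts the quiz. If $x_k\neq\#$, it wins. Otherwise the loop of $x$ begins at a cell of $B$, so the system reads the key $i$ and correctly outputs $s_i$. Thus the automaton is $k$-realizable.

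Now assume that $\forall$ wins, and fix a strategy $f$. Choose the bits $\beta$ arbitrarily, and build a block $B$ letter by letter, obeying the rules of the simulation against the outputs of $f$. Let $\forall$ follow its winning strategy as long as every read with key $i$ has had the value $s_i$. The word $B^\omega$ lies in $L_k$, passes the shape test and has no errors. So $f$ fails on $B^\omega$ unless it starts the quiz at position $k$.

If it does, the simulation has ended in $c_{\rm acc}$, and so some read with key $i$ has a value other than $s_i$. The write with key $i$ has the value $s_i$. Let $j$ and $j'$ be the positions at which these two cells begin. The words $\lasso Bj$ and $\lasso B{j'}$ both begin with $B$, followed by $\#$ and the key $i$, and they differ in the next letter. The output of $f$ at that letter is the same for both, so $f$ fails on one of them. Since the bits $\beta$ were arbitrary, $f$ fails on at least $2^{2M}$ words of $L_k$.

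It remains to pass to single bits. Give each input letter a code $a_1\dots a_s\in\{0,1\}^s$, and replace it by the segment $0^t\,110\,a_10\cdots a_s0$ of length $c=t+3+2s$. Here $t$ is any constant large enough for the system to spell its output letter during $0^t$. The new automaton simulates the old one, and goes to $\top$ from any state as soon as the input is not a correct encoding. In a correct encoding, the factor $11$ occurs exactly once per segment, at a fixed offset. So the length of any loop is a multiple of $c$, and the correct encodings in $L_{ck}$ are exactly the encodings of the words in $L_k$. Strategies translate in both directions and fail on corresponding words.\qed
\end{proof}

\section{Synthesis for All Lasso Bounds}\label{sec:all}

The scheduler of the introduction is $k$-realizable for every $k$. We now show how to recognize such specifications. Let $K(\varphi)$ be the least $k$ for which $\varphi$ is not $k$-realizable, and $\infty$ if there is none.

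\begin{definition}[Residual Game]
The positions of the residual game are the residuals of $\varphi$, and play starts in $\varphi$. In position $R$ the system picks $y\in Y$, the environment picks $a\in X$, and play moves to $(y\cup a)^{-1}R$. Let $Z_j=\{R\mid L_j\not\subseteq R|_I\}$. Let $J(\varphi)$ be the least $j$ for which the environment can force a visit to $Z_j$, and $\infty$ if there is none.
\end{definition}

The environment is unrestricted in this game. Even so, the game determines $K(\varphi)$ up to a small additive term.

\begin{theorem}\label{thm:threshold}
If $\varphi$ has $m$ residuals, then $J(\varphi)\le K(\varphi)\le J(\varphi)+m-1$. If $\varphi$ has a nondeterministic B\"uchi automaton with $n$ states, then $J(\varphi)=\infty$ or $J(\varphi)\le2\cdot3^{n^2}$.
\end{theorem}
\begin{proof}
Write $J=J(\varphi)$. If $k<J$, the system can avoid $Z_k$. Let it do so for $2k$ rounds on an input $x\in L_k$, reaching a position $R$. It now knows $x$, and $x[2k..]\in L_k\subseteq R|_I$, so it can complete the trace to a word of $\varphi$. Hence $K(\varphi)\ge J$.

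If $J<\infty$, then for every strategy some input word $u$ with $|u|<m$ leads to a position $R\in Z_J$. Choose $x\in L_J\setminus R|_I$. The strategy fails on $ux\in L_{J+m-1}$.

For the last claim we use B\"uchi's profiles~\cite{Buchi}. Project the automaton to $X$. The profile of a finite word records, for each pair of states, whether the word labels a path between them, and whether it labels one through an accepting state. There are at most $3^{n^2}$ profiles, and they can be updated letter by letter. The profiles of $u$ and $v$ determine, in polynomial time, whether $uv^\omega$ is accepted from a given set of states. If $uv^\omega\notin R|_I$, we can therefore shorten each of $u$ and $v$ to at most $3^{n^2}$ letters, by cutting between nonempty prefixes with equal profiles. So the increasing sequence $(Z_j)$ is constant from $j=2\cdot3^{n^2}$ on.\qed
\end{proof}

\begin{theorem}\label{thm:all}
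Deciding whether $\varphi$ is $k$-realizable for all $k$ is \PSPACE-complete for deterministic parity automata and \TWOEXP-complete for LTL. For a deterministic parity automaton with $n$ states, $K(\varphi)$ can be computed in polynomial space up to an additive error less than $n$.
\end{theorem}
\begin{proof}
For a deterministic automaton, play the residual game on its states. Given $j$ in binary, membership in $Z_j$ is decided in polynomial space by guessing $u$ and $v$ letter by letter, keeping only their profiles and a counter. We try all $j$ up to the bound of Theorem~\ref{thm:threshold} and solve a reachability game for each. This computes $J(\varphi)$ in polynomial space.

For hardness we use universality of a nondeterministic finite automaton $\mathcal N$, which is \PSPACE-complete~\cite{MS}. The inputs are the letters of $\mathcal N$ and a separator $\#$, and the outputs name states of $\mathcal N$. The specification holds if $\#$ occurs finitely often, or if between two consecutive separators the outputs describe an accepting run on the inputs. It has a deterministic co-B\"uchi automaton of polynomial size. If $\mathcal N$ is universal, it is $k$-realizable for all $k$ by Lemma~\ref{lem:fw}. If $\mathcal N$ rejects $w$, every strategy fails on $(\#w)^\omega$.

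Every nonempty $\omega$-regular language contains a lasso word. So $K(\varphi)=\infty$ if and only if the system can avoid all positions $R$ with $R|_I\ne X^\omega$. For LTL, we play this game on sets of states of a B\"uchi automaton of exponential size. There are doubly exponentially many sets, and each universality test takes doubly exponential time.

For the matching lower bound, let $\varphi$ be a safety property. A strategy that avoids these positions produces only prefixes with a nonempty residual, and so it satisfies $\varphi$ on all inputs. Thus $K(\varphi)=\infty$ if and only if $\varphi$ is realizable in the classical sense. That problem is \TWOEXP-hard for the syntactic safety fragment of LTL~\cite{AGGMM}. (There the system sees the current input. Putting a next operator before each output proposition translates this to our convention.)\qed
\end{proof}

The additive error cannot be removed, since deciding $K(\varphi)>k$ is \EXPSPACE-hard by Theorem~\ref{thm:binary} and \PSPACE\ differs from \EXPSPACE.

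\section{Synthesis of Approximate Implementations}\label{sec:approx}

Rates count words and not their representations. The next lemma relates the two.

\begin{lemma}\label{lem:pairs}
Every word of $L_k$ equals $\lasso wj$ for exactly one pair $(w,j)$ with $w[j..k)$ primitive. If $w\in X^k$ and $j\in\{0,\dots,k-1\}$ are uniform and independent, then $\Pr[\lasso wj\in S]$ differs from $|S|/|L_k|$ by at most $4/k$, for every $S\subseteq L_k$.
\end{lemma}
\begin{proof}
The word $w$ must be the prefix of length $k$. The loop can be replaced by its primitive root, and the length of a primitive loop is the least eventual period of the word. This proves the first claim. The fraction of words of length $p\ge2$ that are not primitive is at most $\sum_{q\le p/2}|X|^{q-p}\le2^{1-p/2}$, and these bounds sum to less than $4$. So the uniform distribution on $L_k$ arises from the distribution on pairs by conditioning on an event of probability at least $1-4/k$.\qed
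\end{proof}

\subsection{Lower bounds for every error rate}

For unary bounds, even a coarse estimate of the optimal rate is as hard as the exact problem.

\begin{theorem}\label{thm:gap}
Fix $0<\eta<1/2$. Given a deterministic safety automaton $\A$ with $|I|=|O|=1$ and $k$ in unary, it is \PSPACE-hard to distinguish $\rate_k(\A)\ge1-\eta$ from $\rate_k(\A)\le\eta$. In particular, the existence of an $\epsilon$-$k$-approximation is \PSPACE-hard for every fixed $\epsilon\in(0,1)$.
\end{theorem}

\paragraph{Idea \& Construction.}
The system acts as the prover of an interactive proof, and the inputs are the coins of the verifier. The automaton cannot store old coins. The prover therefore restates them when they are needed, and the automaton keeps a checksum of these statements. It verifies the checksum when the loop of the lasso replays the coins.

Let $\Phi$ be a quantified 3-CNF formula with variables $z_1,\dots,z_\ell$, each occurring at most three times. This restriction is obtained by introducing innermost existential copies of each variable, linked by a cycle of implications. We work over a field $\mathbb F$ with $2^b$ elements and recall Shen's arithmetization~\cite{Shen}. Represent $\neg z$ by $1-z$ and the matrix by $\prod_{\text{clauses}}(1-\prod_{\text{literals }l}(1-l))$. Eliminate the quantifiers from the inside out, linearizing all remaining variables before each elimination. Each operation concerns one variable $z$, and replaces a polynomial $h(z)$ by
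\[
h(0)h(1),\qquad 1-(1-h(0))(1-h(1)),\qquad\text{or}\qquad(1-z)h(0)+zh(1)
\]
for $\forall$, $\exists$ and linearization, respectively. This gives polynomials $g_T,\dots,g_0$ with $T=O(\ell^2)$, all of degree at most $3$ in each variable. Here $g_T$ represents the matrix, and $g_0$ is the truth value of $\Phi$. Let $z_{i(t)}$ be the variable of the operation that leads from $g_t$ to $g_{t-1}$. For a univariate $h$, let $\mathit{op}_t(h,e)$ be the result of that operation, evaluated at $z=e$.

The verifier holds a claim $v$, initially $1$, and a checksum $c$, initially $0$. In round $t=1,\dots,T$, the prover sends a univariate polynomial $h_t$ of degree at most $3$ and an element $e_t\in\mathbb F$. The verifier checks that $v=\mathit{op}_t(h_t,e_t)$, draws uniform $r_t,s_t\in\mathbb F$, and sets
\[
v:=h_t(r_t),\qquad c:=c+s_te_t.
\]
Let $\rho_0=0\in\mathbb F^\ell$, and let $\rho_t$ be $\rho_{t-1}$ with coordinate $i(t)$ replaced by $r_t$. Let $e_t^*$ be coordinate $i(t)$ of $\rho_{t-1}$. At the end, the verifier checks that
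\begin{equation}\label{eq:final}
v=g_T(\rho_T)\qquad\text{and}\qquad c=\textstyle\sum_{t\le T}s_te_t^*.
\end{equation}

Choose $b$ minimal with $2^b\ge6T/\eta$. A round takes $5b$ positions whose outputs are the message, followed by $2b$ positions whose inputs are the coins. The whole protocol takes $\Lambda=7bT$ positions. Let $k=\lceil2(2\Lambda+5)/\eta\rceil$ and $m=\lceil2\log_2k\rceil$. We may assume that $\Phi$ is so large that $m\le\Lambda$.

The automaton runs the rounds on the positions $[k-\Lambda,k)$, and stores the $m$ inputs just before them as a \emph{marker}. Afterwards it checks~\eqref{eq:final} one clause or summand at a time. Whenever it needs a coin, it waits for the next occurrence of the marker and reads the input at the appropriate offset. It enters $\bot$ if a check fails. It stores the marker, the last $m$ inputs, and a constant number of counters and field elements, so its size is polynomial.

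\begin{proof}
Let $h_t^*$ be the restriction of $g_t$ to the variable $z_{i(t)}$, with the other coordinates taken from $\rho_{t-1}$. Then $g_{t-1}(\rho_{t-1})=\mathit{op}_t(h_t^*,e_t^*)$ and $g_t(\rho_t)=h_t^*(r_t)$. If $\Phi$ is true, a prover who sends $h_t^*$ and $e_t^*$ passes all checks.

Let $\Phi$ be false. Say that the verifier is \emph{wrong} after round $t$ if $v\ne g_t(\rho_t)$ or $c\ne\sum_{t'\le t}s_{t'}e_{t'}^*$. It is wrong initially. Suppose that it is wrong before round $t$ and that the check of this round succeeds. There are three cases.
\begin{itemize}
\item If $e_t\ne e_t^*$, exactly one value of $s_t$ makes the new checksum right.
\item If $e_t=e_t^*$ and the checksum was wrong, it stays wrong.
\item If $e_t=e_t^*$ and the claim was wrong, then $h_t\ne h_t^*$, and at most three values of $r_t$ make the new claim right.
\end{itemize}
Hence any prover passes all checks with probability at most $3T/|\mathbb F|\le\eta/2$.

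Now draw $(w,j)$ as in Lemma~\ref{lem:pairs}, so that the coins are uniform and independent. Call the pair \emph{typical} if $j\le k-\Lambda-m$ and the marker occurs only once in the cyclic word $w[j..k)$. On a typical input the marker recurs infinitely often, and every later occurrence is followed by a copy of $w[k-\Lambda..k)$. So the automaton accepts if and only if the verifier does.

The first condition fails with probability at most $2\Lambda/k$. If it holds, the cyclic word has length at least $2m$. The marker and any other factor of length $m$ then lie in a common window that goes around the cycle at most once. Revealing this window from left to right shows that the two are equal with probability $2^{-m}\le k^{-2}$. Thus a pair is atypical with probability at most $(2\Lambda+1)/k$. Adding the term $4/k$ of Lemma~\ref{lem:pairs} gives at most $\eta/2$.

Therefore $\rate_k(\A)\ge1-\eta$ if $\Phi$ is true, and $\rate_k(\A)\le\eta$ otherwise. For the last claim, take $\eta<\min(\epsilon,1-\epsilon)$.\qed
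\end{proof}

For binary bounds we move the threshold of Theorem~\ref{thm:binary} from $1$ to $1-\epsilon$. This requires a small automaton that selects almost exactly the right number of lassos.

\begin{theorem}\label{thm:eps}
Fix a rational $\epsilon\in(0,1)$. For $k$ in binary, the existence of an $\epsilon$-$k$-approximation is \EXPSPACE-hard for deterministic B\"uchi automata with $|I|=|O|=1$.
\end{theorem}
\begin{proof}
Let $\theta=1-\epsilon$, and let $E\subseteq\{0,1\}^\omega$ be the set of words that are lexicographically smaller than a fixed binary expansion of $\theta$. The expansion is ultimately periodic, so $E$ has a reachability automaton of constant size. We claim that
\begin{equation}\label{eq:disc}
\bigl|\,|E\cap L_k|-\theta|L_k|\,\bigr|\le k^2 .
\end{equation}
For fixed $j$ and $q$, the words $uv^\omega$ with $|u|=j$ and $|v|=q$ have each binary word of length $j+q$ as a prefix exactly once. So the number of them in $E$ differs from $\theta\,2^{j+q}$ by at most $1$. Now consider the words with $|u|=k-p$ and $v$ primitive of length $p$. By M\"obius inversion over the divisors $q$ of $p$, the number of them in $E$ differs from $\theta$ times their total number by at most $p$. These sets partition $L_k$ by Lemma~\ref{lem:pairs}, and summing over $p\le k$ gives~\eqref{eq:disc}.

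Take the final automaton $\A$ from the proof of Theorem~\ref{thm:binary}, with $t$ so large that $2^{-t}<\min(\theta,1-\theta)$, and write $k$ for its lasso bound. Then $k=O(M\log M)$, and we may assume that $M$ is large. Correct encodings begin with $0^t$ and hence lie in $E$. Choose $\ell$ with $k^2\le2^\ell<2k^2$, and let $F=1^t\{0,1\}^\ell0^\omega$, which is a subset of $L_k\setminus E$. The new specification requires that $\A$ accepts and that the input lies in $E\cup F$. It has a deterministic B\"uchi automaton of polynomial size.

If $\A$ is $k$-realizable, some strategy succeeds on $|E\cap L_k|+|F|\ge\theta|L_k|$ words. Otherwise every strategy fails on at least $2^{2M}$ correct encodings. It then succeeds on at most $\theta|L_k|+3k^2-2^{2M}<\theta|L_k|$ words.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The optimal rate for long lassos}

Finally, we fix the specification and let $k$ grow. Let $\mu$ be the uniform probability measure on $X^\omega$. In the residual game, let $Z=\{R\mid\mu(R|_I)=0\}$, and let $W$ be the set of positions from which the system can avoid $Z$ against all inputs. Let $\nu(\varphi)$ be the largest probability with which the system can reach $W$ when the inputs are uniformly random. This is a reachability value of a finite Markov decision process. It is therefore rational, computable by linear programming, and attained by a positional strategy~\cite{BK}.

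\begin{theorem}\label{thm:limit}
For every $\omega$-regular $\varphi$ we have $\rate_k(\varphi)=\nu(\varphi)+O(1/k)$, where the constant depends on $\varphi$. The number $\nu(\varphi)$ is computable, and it equals $1$ if and only if $\varphi\in W$.
\end{theorem}
\begin{proof}
We first recall an argument for a single $\omega$-regular language $D\subseteq X^\omega$ (compare~\cite{FT,Staiger}). Take a deterministic parity automaton for $D$ in which all states are reachable. A random run almost surely enters a terminal strongly connected component and visits all its states infinitely often, and each such component is entered with positive probability. So $\mu(D)=0$ if and only if all terminal components are rejecting, and $\mu(D)=1$ if and only if all are accepting. In particular $Z$, $W$ and $\nu(\varphi)$ are computable. Also, if $\mu(D)<1$, then $\mu(u^{-1}D)=0$ for some $u$.

There is a finite word that leads from every state into a terminal component and through all its states. It is built by appending a suitable piece for one starting state after another. If $\mu(D)=0$, no input containing this word infinitely often is in $D$. If $\mu(D)=1$, every such input is. Let $z$ be the concatenation of these words for all languages $R|_I$, and call an input \emph{rich} if it contains $z$ infinitely often. A uniform word of length $p$ avoids $z$ with probability exponentially small in $p$. Hence a random $\lasso wj$ is rich with probability $1-O(1/k)$.

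Next, $\mu(R|_I)=1$ for all $R\in W$. Otherwise $\mu(u^{-1}(R|_I))=0$ for some $u$. Whatever the outputs, the input $u$ leads from $R$ to a position $R'$ with $R'|_I\subseteq u^{-1}(R|_I)$, that is, into $Z$. This contradicts $R\in W$. The same inclusion shows that $Z$ cannot be left.

Let $m$ be the number of residuals. From any position outside $W$, the environment can force a visit to $Z$ within $m$ rounds. So for every strategy, the probability that a uniform $w\in X^k$ leads to no visit of $W\cup Z$ is at most
\[
\lambda_k=(1-|X|^{-m})^{\lfloor k/m\rfloor}=O(1/k).
\]

A strategy that visits $Z$ fails if the input is rich. It therefore succeeds on a random $\lasso wj$ with probability at most $\nu(\varphi)+\lambda_k+O(1/k)$. Conversely, let the system play optimally to reach $W$, and then stay in $W$ until round $2k$. It arrives within $k$ rounds with probability at least $\nu(\varphi)-\lambda_k$, because $W$ cannot be reached from $Z$. At round $2k$ it then knows the input $x$ and is in a position $R$ with $\mu(R|_I)=1$. If $x$ is rich, then $x[2k..]\in R|_I$, and the system can satisfy $\varphi$. Lemma~\ref{lem:pairs} turns the two bounds into the claimed estimate.

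If $\varphi\in W$, then $\nu(\varphi)=1$. If $\varphi\notin W$, every strategy visits $Z$ within $m$ rounds with probability at least $|X|^{-m}$, and so $\nu(\varphi)=\lim_k\rate_k(\varphi)\le1-|X|^{-m}$.\qed
\end{proof}

\section{Conclusion}

Synthesis against lassos of length $k$ is a game of $2k$ rounds followed by an emptiness test. This gives optimal implementations for all error rates, and the resulting \PSPACE\ and \EXPSPACE\ bounds are tight already for deterministic automata with one input and one output proposition. As $k$ grows, both realizability and the optimal rate are governed by finite games on the residuals of the specification.

We leave three questions open. The bounds on the size of implementations differ by a factor of up to $k^2$ for small automata. For binary $k$ we have settled the threshold problem, but not the complexity of estimating the rate within a constant. Finally, Lemma~\ref{lem:fw} fails for environments that react to the outputs, so our results do not close the gap between \PSPACE\ and \TWOEXP\ for the model of~\cite{KLVY,RET}.

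\end{document}
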